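\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{$\hfill\Box$\par\bigskip}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cR{\mathcal{R}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cV{\mathcal{V}}
\def\cB{\mathcal{B}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\D{\Delta}
\def\ov{\overline}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{On the discrepancy of the dilates of an arbitrary finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

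\begin{document}
\maketitle

\begin{abstract}
We show that the largest mean square discrepancy of the points $nx \pmod 1$, $n\in A$,
over all sets $A$ of $N$ integers, is
$(2e^{2\gamma}/\pi^2+o(1))\,N(\log\log N)^2$.
The classical upper bound is $O(N\log^2N)$.
Nothing is assumed about the size of the elements of $A$.
In particular, any set of $N$ real numbers has a dilate with discrepancy $O(\sqrt N\log\log N)$,
which improves a bound of Konyagin, Ruzsa and Schlag.
The main tool is a nonlinear form of the high moment estimates for GCD sums.
\end{abstract}

\section{Introduction}

For a set $A$ of $N$ real numbers and a real $x$, the {\it discrepancy} of the dilate $xA$ is
\[
	D_A(x)=\sup_I \big|\, |\{ n\in A ~:~ nx \in I \!\!\pmod 1\}| - N|I| \,\big| \,,
\]
where $I$ runs over the arcs of $\T=\R/\Z$.
A basic problem of metric discrepancy theory, going back to Erd\H{o}s--Koksma \cite{EK} and Cassels \cite{Cassels},
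is to find how large $D_A(x)$ can be when $A$ is an arbitrary set of integers and $x$ is random.
The known bounds for the mean square are
\begin{equation}\label{f:old}
	N(\log\log N)^2 \ll \sup_{A\subset \Z,\ |A|=N}\ \int_0^1 D_A(x)^2\,dx \ll N\log^2 N \,.
\end{equation}
The upper bound follows from the Erd\H{o}s--Tur\'an inequality and the Parseval identity,
and the same step accounts for a factor $\log N$ in the almost everywhere estimates of \cite{EK}, \cite{Cassels}, \cite{Baker}.
The lower bound follows from G\'al's theorem \cite{Gal}.
We close the gap in \eqref{f:old} and find the exact asymptotics.

\begin{theorem}\label{t:main}
	Let $\gamma$ be Euler's constant. As $N\to\infty$, one has
	\begin{equation}\label{f:main}
	\sup_{A\subset \Z,\ |A|=N}\ \int_0^1 D_A(x)^2\,dx
	=\left(\frac{2e^{2\gamma}}{\pi^2}+o(1)\right) N(\log\log N)^2 \,.
	\end{equation}
\end{theorem}

To compare this with G\'al's theorem, put $e(x)=e^{2\pi ix}$ and
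\[
	\Theta(x,t)=\sum_{n\in A}\Big(\frac12-\{nx+t\}\Big)
	\sim \frac1\pi\, \mathrm{Im} \sum_{h\ge1}\frac{e(ht)}{h}\sum_{n\in A}e(hnx) \,.
\]
Then $D_A(x)=\osc\Theta(x):=\sup_t\Theta(x,t)-\inf_t\Theta(x,t)$.
At the fixed point $t=0$ the mean square of $\Theta$ is the {\it GCD sum}
$\frac1{12}\sum_{m,n\in A}\gcd(m,n)^2/(mn)$, if $A$ consists of positive integers.
G\'al found its maximal order, and Lewko and Radziwi\l\l\ \cite{LR} showed that the maximum is
asymptotic to $\frac{e^{2\gamma}}{2\pi^2}N(\log\log N)^2$.
So, in the worst case, passing to the supremum over all arcs multiplies the mean square by exactly $4$.

\bigskip

Koml\'os asked how uniformly distributed a finite set of reals can be made by a dilation.
Konyagin, Ruzsa and Schlag \cite{KRS} proved that $\sup_A\inf_x D_A(x)$ lies between
$\sqrt{N/\log N}$ and $\sqrt N\log N$, up to constants, the upper bound being valid for a typical $x$.
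We obtain the following.

\begin{corollary}\label{c:Komlos}
	For any set $A$ of $N$ real numbers there is $x$ such that
	\[
	D_A(x)\le \Big(\frac{\sqrt2\, e^\gamma}{\pi}+o(1)\Big)\sqrt N\log\log N \,.
	\]
	The largest median of $D_A$ on $[0,1]$, over all sets of $N$ integers, has order $\sqrt N\log\log N$.
\end{corollary}

This gives the right order for a typical dilate. We do not improve the lower bound of \cite{KRS} for the best dilate.

Theorem \ref{t:main} is deduced from a structural statement, proved in Section \ref{sec:proof}.
Let $P^+(h)$ be the largest prime factor of $h$, and let $\Theta_y$ be the part of the series for $\Theta$ with $P^+(h)\le y$.

\begin{theorem}\label{t:smooth}
	Let $y=(\log N)^{1+o(1)}$. Then, uniformly over all sets $A$ of $N$ integers,
	\[
	\| D_A-\osc\Theta_y\|_{2}=o(\sqrt N\log\log N) \,.
	\]
\end{theorem}

For character sums modulo $q$ a reduction to smooth harmonics is known under GRH,
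by work of Montgomery--Vaughan \cite{MV} and Granville--Soundararajan \cite{GS}.
There one needs $y=(\log q)^{2+o(1)}$, and the resulting constant is twice the conjectured one, see \cite{BGGK}.

\bigskip

Let us describe the method. As in \cite{MV} and \cite{LR}, we sort the harmonics $h$ by their largest prime factor.
Moments of order $\log N$ show that the dilates of an $N$--term trigonometric polynomial $g$
by many more than $\log N$ primes are almost orthogonal on average, see \cite{LR}.
This is enough for a fixed $t$.
Since our $t$ depends on $x$, we need such information about $|g|$, whose spectrum is not sparse.
It is obtained in Section \ref{sec:primes}.
In Section \ref{sec:large} we deduce that the values of $t$ at which two different groups of harmonics are large rarely coincide.
Comparing large frequencies across pairs of primes is an idea from the Fourier uniformity problem \cite{MRT}.
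Our two partitions of $A$ are in the spirit of the prime--by--prime arguments of \cite{GW}
and of concentration--compactness \cite{Lions}.
The extremal sets of Section \ref{sec:lower} combine G\'al's sets of divisors with Paley's choice of a quadratic character \cite{Paley}.

\section{Definitions and preliminaries}
\label{sec:def}

Until Section \ref{sec:lower}, $A$ is a set of $N$ integers and $N$ is large. For $B\subseteq A$ put
\[
	\mu(B)=|B|/N \,,\qquad f_B(x)=N^{-1/2}\sum_{n\in B}e(nx) \,,\qquad f=f_A \,,
\]
so that $\|f_B\|_2^2=\mu(B)$. For a continuous function $F$ on $\T^2$ and a positive integer $m$ put
\[
	\|F\|_*=\Big(\int_\T \sup_t|F(x,t)|^2\,dx\Big)^{1/2} \,,\qquad U_mF(x,t)=F(mx,mt) \,.
\]
The operators $U_m$ commute and preserve $\|\cdot\|_*$.
We write $\T_q=q^{-1}\Z/\Z$.
The notation $r\sim R$ means that $r$ is a prime in $(R,2R]$, and $\E$ stands for an average. Let
\[
	\D_R\, g(x,t)=\E_{r\sim R}\, \frac Rr\, g(rx)e(rt) \,.
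\]
Clearly, $\|\D_Rg\|_*\le\|g\|_2$.
Translating $A$ by an integer $n_0$ replaces $t$ by $t+n_0x$ in all the functions $U_m\D_Rf_B$ at once,
and so does not affect suprema over $t$.

The implied constants are absolute unless a subscript says otherwise,
and $c>0$ is an absolute constant which may vary. Logarithms are natural.
We use the following standard facts (see, e.g., \cite{IK}). By Mertens' theorem,
\[
	\zeta_y:=\sum_{P^+(h)\le y}\frac1h=(e^\gamma+o(1))\log y \,.
\]
By the Brun--Titchmarsh inequality, for $K\le R^{1/2}$ an interval of length $R/K$ contains a proportion $O(1/K)$ of the primes $r\sim R$,
and so does a residue class modulo $K$ if $K$ is prime.
By Vinogradov's three primes theorem, an integer has $O(R^2/\log^3R)$ representations as $r_1+r_2+r_3$ with $r_i\sim R$.
We also need \cite[Lemma 3.4(a)]{BGGK}.

\begin{lemma}\label{l:BGGK}
	For $y\ge10$ and $\alpha\in[-1/2,1/2)$ one has
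	\[
	\sum_{P^+(h)\le y}\frac{e(h\alpha)}h=\sum_{P^+(h)\le y,\ h\le1/|\alpha|}\frac1h+O(1) \,.
	\]
	In particular, $\sum_{P^+(h)\le y}|1-e(h\alpha)|^2/h\le2\zeta_y+O(1)$.
\end{lemma}

A sum over primes can be large at few places only.

\begin{lemma}\label{l:list}
	Let $0<\delta<1$ and $\phi(t)=\E_{r\sim R}\,b_re(rt)$, where $\E_{r\sim R}|b_r|^2\le\delta^{-2}$.
	Then $\{t:|\phi(t)|\ge\delta\}$ is covered by $O(\delta^{-14})$ arcs of length $1/R$.
\end{lemma}
\begin{proof}
	The Parseval identity for $\phi^3$, the Cauchy--Schwarz inequality and the three primes bound give $\int|\phi|^6\ll\delta^{-6}/R$.
	Also $|\phi'|\le4\pi R/\delta$.
	So every point with $|\phi|\ge\delta$ is the centre of an arc of length $\delta^2/(4\pi R)$ on which $|\phi|\ge\delta/2$.
	Hence a $1/R$--separated set of such points has size $O(\delta^{-14})$.
\end{proof}

Finally, $D_A$ and $\Theta_y$ make sense for $A\subset\Z^d$ and $x\in\T^d$, and both $D_A$ and $\osc\Theta_y$ are continuous in $x$.
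For large $M$ the map $n\mapsto n\cdot(1,M,\dots,M^{d-1})$ is injective on $A$,
and the curve $(x,Mx,\dots,M^{d-1}x)$ equidistributes in $\T^d$ as $M\to\infty$.
Therefore the supremum in \eqref{f:main} does not change if we allow all $A\subset\Z^d$, $d\ge1$,
and Theorem \ref{t:smooth} extends to such sets uniformly in $d$.

\section{On averages over primes}
\label{sec:primes}

In this Section $R\ge2$, and $\cR$ is any set of primes in $(R,2R]$ with
\begin{equation}\label{cond:R}
	|\cR|\ge\eps^{-C_0}\log N \,,\qquad N^{-1/2}\le\eps\le1/2 \,,
\end{equation}
where $C_0$ is a large absolute constant. The average $\E_r$ is over $\cR$.

In order to divide by primes we work on the compact dual group $\Sigma$ of the discrete group $\mathbb{Q}$, with its Haar probability measure.
Its characters are written $e(qx)$, $q\in\mathbb{Q}$.
Multiplication by a non--zero rational preserves the measure, and functions on $\T$ are regarded as functions on $\Sigma$.

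Let $\cH$ be a separable Hilbert space with norm $|\cdot|$, and let $\pi_r$, $r\in\cR$, be commuting unitary operators on $\cH$.
We extend $\pi$ multiplicatively.
For a function $\Phi$ on $\Sigma$ whose values are Hilbert--Schmidt operators on $\cH$ (with the Hilbert--Schmidt norm) put
\[
	T\Phi(x)=\E_r\,\pi_r\Phi(x/r)\pi_r^{-1} \,.
\]
Being an average of commuting unitary operators, $T$ is a normal contraction on $L^2$.
Both $T$ and $T^*$ are contractions on $L^\infty$.
Our key estimate says that, after a small perturbation, the square of $T\Gamma$ has tiny Fourier coefficients at all non--zero frequencies.

\begin{proposition}\label{p:key}
	Let $\|\Gamma\|_\infty\le1$. Then there is a bounded $\Psi$ such that $\|\Psi-T\Gamma\|_2\le\eps\|\Gamma\|_2$ and
	\begin{equation}\label{f:key}
	\Big|\int e(dx)\langle\Psi(x)\xi,\Psi(x)\xi'\rangle\,dx\Big|\le N^{-3}
	\end{equation}
	for all integers $d\neq0$ and all unit vectors $\xi,\xi'\in\cH$.
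\end{proposition}
\begin{proof}
	Put $k=\lceil2\log N\rceil$, $l=\lceil9\eps^{-2}\rceil$ and $\beta=2lk/|\cR|$.
	By \eqref{cond:R} we have $\beta\le(10l)^{-16}$. Let
	\[
	Q(u)=\sum_{i\ge k}\binom{lk}{i}u^i(1-u)^{lk-i}=u^kQ_1(u)
	\]
	be the probability of at least $k$ successes in $lk$ trials with success probability $u$.
	On $[0,1]$ we have $0\le Q_1\le\binom{lk}{k}\le(el)^k$, and the absolute values of the coefficients of $Q_1$ sum to at most $3^{lk}$.
	Chebyshev's inequality gives $1-Q(u)\le4/(lu)$ for $u\ge2/l$.
	Hence $\sqrt u\,(1-Q(u))\le3/\sqrt l\le\eps$ on $[0,1]$. Define
	\[
	\Psi=Q(T^*T)T\Gamma=T^k\Phi \,,\qquad \Phi=(T^*)^kQ_1(T^*T)T\Gamma \,.
	\]
	By the spectral theorem $\|\Psi-T\Gamma\|_2\le\eps\|\Gamma\|_2$. Moreover,
	\begin{equation}\label{f:Phi}
	\|\Phi\|_2\le(el)^k \,,\qquad \|\Phi\|_\infty\le3^{lk} \,.
	\end{equation}

	Below $a,a',b,b',a_1,a_2,\dots$ are independent, and each is a product of $k$ independent uniform elements of $\cR$.
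	Let $\mathcal I$ be the integral in \eqref{f:key}.
	Expand both copies of $\Psi=T^k\Phi$ and substitute $x=abz$.
	With $\Phi_a=\pi_a^{-1}\Phi(az)\pi_a$ and the rank one operators $K_n=(\pi_n^{-1}\xi)(\pi_n^{-1}\xi')^*$ we get
	\[
	\mathcal I=\int\E_{a,b}\,e(dabz)\tr(\Phi_aK_{ab}\Phi_b^*)\,dz \,.
	\]
	For fixed $z$ let $\mathcal K$ be the operator with kernel $e(dabz)K_{ab}$, acting on the $L^2$ space of $\cH$--valued functions of $b$.
	The integrand is at most $\|\mathcal K\|_{\rm op}\,\E_a\|\Phi(az)\|^2$ in absolute value, and
	\[
	\|\mathcal K\|_{\rm op}^4\le\tr\big((\mathcal K\mathcal K^*)^2\big)=V(dz) \,,\qquad
	V(w)=\E_{a,a',b,b'}\,\theta\, e(mw) \,.
	\]
	Here $m=(a-a')(b-b')$ and $\theta=\tr(K_{ab}K_{a'b}^*K_{a'b'}K_{ab'}^*)$, so $|\theta|\le1$ and $0\le V\le1$ on $\T$.
	Changing variables and using concavity, we obtain
	\begin{equation}\label{f:IW}
	|\mathcal I|\le\int\|\Phi(x)\|^2\,W(x)^{1/4}\,dx \,,\qquad W(x)=\E_aV(dx/a) \,.
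	\end{equation}

	We claim that $\int W^s\le\beta^k\int W^{s-1}$ for $1\le s\le l$.
	Fix $a_1,\dots,a_s$ and put $M=a_1\cdots a_s$. Then
	\[
	\int_\Sigma\prod_{i\le s}V(dx/a_i)\,dx=\int_\T\prod_{i\le s}V(Mw/a_i)\,dw \,.
	\]
	Let $q$ be the product of the primes which divide $a_s$ but not $a_1\cdots a_{s-1}$, and average the integrand over the shifts of $w$ by $\T_q$.
	The factors with $i<s$ are invariant and non--negative.
	Since $M/a_s$ is coprime to $q$, the average of the last factor is at most $\PP(q\mid m)$.
	Now average over $a_s$.
	If $q\mid m$, then each of the $k$ prime factors of $a_s$ divides $ma_1\cdots a_{s-1}$.
	If $m\ne0$, then $|m|\le R^{4k}$, so at most $(l+3)k$ primes of $\cR$ divide this number.
	Also $\PP(m=0)\le2\,k!\,|\cR|^{-k}$.
	Thus the probability that $q\mid m$ is at most $2(k/|\cR|)^k+((l+3)k/|\cR|)^k\le\beta^k$, and the claim follows.

	Hence $\int W^l\le\beta^{kl}$, and $W\le\beta^{k/2}$ outside a set of measure $\beta^{kl/2}$.
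	By \eqref{f:Phi} and \eqref{f:IW},
	\[
	|\mathcal I|\le\beta^{k/8}(el)^{2k}+9^{lk}\beta^{kl/2}\le2e^{-2k}\le N^{-3} \,.
	\]
\end{proof}

We use the proposition through two corollaries. The first one is a uniform integrability statement.

\begin{corollary}\label{c:UI}
	Let $g$ be a trigonometric polynomial with at most $N$ terms, and let $E\subseteq\T$ be measurable. Then
	\[
	\Big(\int_E\big(\E_r|g(rx)|\big)^2\,dx\Big)^{1/2}\ll(\eps+|E|^{1/6})\|g\|_2 \,.
	\]
\end{corollary}
\begin{proof}
	Let $\|g\|_2=1$, $\Gamma(x)=1_E(x)\,\E_r|g(rx)|$ and $s=\|\Gamma\|_2$. We may assume that $s\ge\eps$.
	Take $\cH=\mathbb C$ and $\pi_r=1$, so that $s^2=\int|g|\,T\Gamma$.
	The coefficients of $g$ have $\ell^1$ norm at most $\sqrt N$, and hence $\Gamma\le\sqrt N$.
	Proposition \ref{p:key}, applied to $\Gamma/\sqrt N$, gives $\Psi$ with $\|\Psi-T\Gamma\|_2\le\eps s$ and
	\[
	\|g\Psi\|_2^2\le\|\Psi\|_2^2+N^{-1}\ll s^2 \,.
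	\]
	Put $\phi=\min(|\Psi|,T\Gamma)$.
	Then $T\Gamma\le\phi+|\Psi-T\Gamma|$ and $\|\phi\|_{4/3}\le\|\Gamma\|_{4/3}\le s|E|^{1/4}$.
	By H\"older's inequality,
	\[
	s^2\le\eps s+\|g\phi\|_2^{1/3}\|g\|_2^{2/3}\|\phi\|_{4/3}^{2/3}\ll s\,(\eps+|E|^{1/6}) \,.
	\]
\end{proof}

A {\it window} is either a group $\T_q$, where $q$ has no prime factors in $(R,2R]$, or an interval $[0,\lambda]$.
Its {\it cells} are the residue classes modulo $q$ in the first case, and the real intervals of length $1/\lambda$ in the second.
We write $\E_u$ for the uniform average over the window.

\begin{corollary}\label{c:window}
	Suppose that $\E_r\,\mu(\{n\in B: rn\in C\})\le\eta$ for every cell $C$.
	Then for any measurable $\omega$ with $|\omega|\le1$ one has
	\begin{equation}\label{f:window}
	\int_\T\E_r\big|\E_u\,\omega(x,u)f_B(rx+ru)\big|\,dx\ll\eta^{1/4}+\eps^{1/2} \,.
	\end{equation}
\end{corollary}
\begin{proof}
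	For the window $\T_q$ take
	\[
	\cH=L^2(\T_q) \,,\qquad \pi_rv(w)=v(w/r) \,,\qquad \xi_n(w)=N^{-1/2}e(nw) \,.
	\]
	For the window $[0,\lambda]$ take $\cH=L^2((0,\infty),dw/\lambda)$ and
	\[
	\pi_rv(w)=(R/r)^{1/2}v(Rw/r) \,,\qquad \xi_n(w)=(2N)^{-1/2}e(Rnw)1_{[0,2\lambda]}(w) \,.
	\]
	Let $v_x\in\cH$ be $\ov{\omega(x,\cdot)}$, extended by zero, and let $\widehat\omega_x(\nu)=\E_u\,\omega(x,u)e(\nu u)$.
	In both cases $|v_x|\le1$, $|\xi_n|=N^{-1/2}$ and
	\[
	\langle\xi_n,\pi_rv_x\rangle=\kappa_rN^{-1/2}\,\widehat\omega_x(rn) \,,
	\]
	where $\kappa_r\in[1/2,1]$ depends only on $r$.

	Put $G(x)=\sum_{n\in B}\xi_ne(nx)$, so that $\|G\|_2\le1$.
	Let $\Gamma(x)=v_xv_x^*$ and $\Xi=T\Gamma$, and take $\Psi$ from Proposition \ref{p:key}.
	The left--hand side of \eqref{f:window} is at most twice
	\[
	\int\E_r|\langle G(x),\pi_rv_{x/r}\rangle|\,dx\le\int\langle\Xi G,G\rangle^{1/2}
	\le\int\Big(|\Psi G|^{1/2}|G|^{1/2}+\|\Xi-\Psi\|^{1/2}|G|\Big) \,,
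	\]
	which does not exceed $\|\Psi G\|_2^{1/2}+\eps^{1/2}$. By \eqref{f:key},
	\[
	\|\Psi G\|_2^2\le\sum_{n\in B}\|\Psi\xi_n\|_2^2+N^{-2}\le2\sum_{n\in B}\|\Xi\xi_n\|_2^2+3\eps^2 \,.
	\]
	Each $\Xi(x)$ is a positive contraction, so $|\Xi\xi_n|^2\le\langle\Xi\xi_n,\xi_n\rangle$. Therefore
	\[
	\sum_{n\in B}\|\Xi\xi_n\|_2^2\le\int\E_r\frac1N\sum_{n\in B}|\widehat\omega_x(rn)|^2\,dx
	\le\eta\,\sup_x\sum_C\,\sup_{\nu\in C}|\widehat\omega_x(\nu)|^2 \,,
	\]
	where $C$ runs over a partition into cells.
	The last sum is $O(1)$ by the Parseval identity.
	For an interval window one first applies the bound
	$\sup_C|\widehat\omega_x|^2\ll\lambda\int_C(|\widehat\omega_x|^2+\lambda^{-2}|\widehat\omega_x'|^2)$.
\end{proof}

\section{On coincidences of large values}
\label{sec:large}

Let $N^{-1/2}\le\eps\le1/2$. We call a power of two $R\ge4$ {\it admissible} if
\begin{equation}\label{cond:adm}
	R/\log R\ge\eps^{-C_1}\log N \,.
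\end{equation}
The absolute constant $C_1$ is chosen so large that $R\ge\eps^{-10}$,
and any set containing a proportion $\eps^3$ of the primes $r\sim R$ satisfies \eqref{cond:R}.
In this Section $R$ and $R'$ are admissible. We write
\[
	X\wedge Y=\min(|X|,|Y|) \,.
\]
Thus $\|X\wedge Y\|_*$ is small when, for most $x$, there is no $t$ at which both functions are large.
The next lemma shows that this happens if $X$ is almost constant along a window, while the spectrum of $Y$ is spread over many cells.

\begin{lemma}\label{l:general}
	Let $B,B'\subseteq A$, $X=U_m\D_Rf_B$ and $Y=U_{m'}\D_{R'}f_{B'}$.
	Let $\cV\subset\T$ be a finite set with $\T_m+[0,1/(mR)]\subseteq\cV+[0,2/(m'R')]$.
	Fix a window for the scale $R'$ and suppose that
	\begin{enumerate}
	\item[(i)] $\|X(\cdot+u,\cdot)-X\|_*\le\tau$ for every $u$ in the window;
	\item[(ii)] the primes $r\sim R'$ are split into at most $\eps^{-2}$ classes such that, on each class $\cR$,
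	the function $r\mapsto e(m'rv)$ varies by $O(\eps)$ for every $v\in\cV$, and
	$\E_{r\in\cR}\,\mu(\{n\in B':m'rn\in C\})\le\tau$ for every cell $C$.
	\end{enumerate}
	Then $\|X\wedge Y\|_*\ll(\tau+\eps)^c$.
\end{lemma}
\begin{proof}
	Put $\delta=(\tau+\eps)^{1/80}$. We may assume that $\delta<1$. First we show that
	\begin{equation}\label{f:Ysmall}
	\int\sup_t\E_u\max_{v\in\cV}|Y(x+u,t+v)|\,dx\ll\delta^{20} \,.
	\end{equation}
	Choose measurable maximizers $t(x)$ and $v(x,u)$. For a suitable unimodular $\omega$ the integral is at most
	\[
	\int\E_{r\sim R'}\big|\E_u\,\omega(x,u)\,e(m'rv(x,u))\,f_{B'}(m'r(x+u))\big|\,dx \,.
	\]
	The classes containing less than a proportion $\eps^3$ of the primes contribute at most $\eps$ in total.
	In any other class we replace $r$ in $e(m'rv)$ by a fixed member of the class, at a cost $O(\eps)$, and absorb this factor into $\omega$.
	Corollary \ref{c:window} for the set $m'B'$ now gives \eqref{f:Ysmall}.

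	Take $x$ and $u$ at random. With probability $1-O(\delta^2)$ we have
	\[
	\E_{r\sim R}|f_B(mrx)|^2\le\delta^{-2} \,,\quad
	\E_{r\sim R'}|f_{B'}(m'r(x+u))|\le\delta^{-1} \,,\quad
	\sup_t|X(x+u,t)-X(x,t)|\le\delta \,.
	\]
	By the first inequality and Lemma \ref{l:list}, the set $\{t:|X(x,t)|\ge\delta\}$ is covered by $O(\delta^{-14})$ translates of $\T_m+[0,1/(mR)]$.
	So it lies within distance $\delta^2/(20m'R')$ of a union of $O(\delta^{-16})$ sets $t_i+\cV$, where the $t_i$ depend on $x$ but not on $u$.
	By the second inequality, $|\partial_tY(x+u,t)|\le4\pi m'R'/\delta$.

	Suppose that $(X\wedge Y)(x+u,t)\ge2\delta$ for some $t$.
	The third inequality gives $|X(x,t)|\ge\delta$, and hence $\max_{v\in\cV}|Y(x+u,t_i+v)|\ge\delta$ for some $i$.
	By \eqref{f:Ysmall} and Markov's inequality this has probability $O(\delta^{-17}\delta^{20})$.
	As $x+u$ is uniform on $\T$, the set $E=\{x:\sup_t(X\wedge Y)(x,t)\ge2\delta\}$ has measure $O(\delta^2)$.
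	On $E$ we bound $|X|$ by $\E_{r\sim R}|f_B(mrx)|$ and use Corollary \ref{c:UI}.
	This gives $\|X\wedge Y\|_*\ll\delta+\eps+\delta^{1/3}$.
\end{proof}

We apply this first to two sets which are far apart, either $p$--adically or on the real line.
For $I=[n_0-\ell,n_0+\ell]$, where $n_0\in\Z$ and $\ell>0$, we write $\Lambda I=[n_0-\Lambda\ell,n_0+\Lambda\ell]$.

\begin{lemma}\label{l:separated}
	Let $2\le K\le1/\eps$. Suppose that one of the following holds.
	\begin{enumerate}
	\item[(a)] Some residue class modulo a power of a prime $p\in[K,1/\eps]$ contains $B$ and misses $B'$.
	\item[(b)] $B\subseteq I$ and $B'\cap K^2I=\emptyset$ for some $I$ as above.
	\end{enumerate}
	Then $\|\D_Rf_B\wedge\D_Rf_{B'}\|_*\ll K^{-c}$.
\end{lemma}
\begin{proof}
	Use Lemma \ref{l:general} with $m=m'=1$, $R'=R$, $\cV=\{0\}$ and a single class of primes.

	In case (a) translate $A$ so that the residue class is $p^k\Z$, and take the window $\T_{p^k}$. It leaves $X$ invariant.
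	For $n\in B'$ the residue of $rn$ modulo $p^k$ determines $r$ modulo $p$.

	In case (b) translate $A$ so that $n_0=0$, and take $\lambda=1/(KR\ell)$.
	Then $\|f_B(\cdot+ru)-f_B\|_2\ll1/K$ for $u\in[0,\lambda]$.
	For $n\in B'$ the condition $rn\in C$ confines $r$ to an interval of length $R/K$.

	In both cases the Brun--Titchmarsh inequality allows us to take $\tau\ll1/K$.
\end{proof}

Next we take one well spread set and two different dilations.

\begin{lemma}\label{l:spread}
	(a) Let $p,p'\sim P$ be distinct, where $2P\le1/\eps$.
	Suppose that $B$ lies in one class modulo $p^k$, and $\mu(B\cap C)\le\eta$ for every class $C$ modulo $p^{k+1}$. Then
	\[
	\|U_p\D_Rf_B\wedge U_{p'}\D_Rf_B\|_*\ll(\eta+\eps)^c \,.
	\]
	(b) Let $\Lambda\ge1\ge\eta$. Suppose that $B\subseteq\Lambda I$, and $\mu(B\cap J)\le\eta$ for every interval $J$ of length $\ell$.
	If $\Lambda/\eta\le R'/R\le1/\eps$, then
	\[
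	\|\D_Rf_B\wedge\D_{R'}f_B\|_*\ll(\eta+\eps)^c \,.
	\]
\end{lemma}
\begin{proof}
	We check the assumptions of Lemma \ref{l:general} with $\tau\ll\eta$.

	(a) After a translation, $B\subset p^k\Z$.
	Take the window $\T_{p^{k+1}}$ and $\cV=\T_p$, and split the primes $r$ by their residues modulo $p$.
	The function $U_p\D_Rf_B$ is invariant under the window, and the residue of $p'rn$ modulo $p^{k+1}$ determines that of $n$.

	(b) After a translation, $n_0=0$.
	Take $\lambda=1/(R'\ell)$ and $\cV=\{j/R':0\le j<R'/R\}$, and split $(R',2R']$ into $\lfloor\eps^{-2}\rfloor$ equal intervals.
	Their length is $O(\eps R)$, so $e(rv)$ varies by $O(\eps)$ on each.
	The norm in (i) is $O(R\lambda\Lambda\ell)=O(\eta)$.
	For $r\sim R'$ the condition $rn\in C$ confines $n$ to an interval of length $\ell$.
\end{proof}

The two lemmas will be combined as follows.

\begin{lemma}\label{l:combine}
	Let $(L_i)$ be a finite family of operators, each of the form $U_m\D_R$ with an admissible $R$.
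	Let $\cB$ be a family of disjoint subsets of $A$. Suppose that
	\begin{equation}\label{cond:max}
	|L_if|\le\max_{B\in\cB}|L_if_B|+E_i \,,\qquad \|E_i\|_*\le\alpha \qquad\text{for every } i \,,
	\end{equation}
	\begin{equation}\label{cond:pairs}
	\E_{i,i'}\|L_if_B\wedge L_{i'}f_B\|_*\le\alpha \qquad\text{for every } B\in\cB \,.
	\end{equation}
	Then $\big\|\E_i|L_if|\big\|_*\ll\alpha^c+\eps$.
\end{lemma}
\begin{proof}
	We may assume that $\alpha<1$. Put $\theta=\alpha^{1/4}$.
	Since $|XY|\le(X\wedge Y)(|X|+|Y|)$, condition \eqref{cond:pairs} gives $\|\E_i|L_if_B|\|_*^2\le2\alpha$.
	There are at most $1/\theta$ sets with $\mu(B)>\theta$, and together they contribute $O(\alpha^{1/4})$.

	For the other sets fix $L_i=U_m\D_R$ and put $M_B(x)=\E_{r\sim R}|f_B(mrx)|$, which bounds $|L_if_B(x,t)|$.
	The set where $M_B>\theta^{1/8}$ has measure at most $\theta^{3/4}$. By Corollary \ref{c:UI},
	\[
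	\int\max_{\mu(B)\le\theta}M_B^2\ll\theta^{1/4}+\sum_{B}(\eps+\theta^{1/8})^2\mu(B)\ll(\eps+\theta^{1/8})^2 \,.
	\]
	It remains to average \eqref{cond:max} over $i$.
\end{proof}

We can now treat an arbitrary set $A$. The trivial bound in both parts of the next statement is $1$.

\begin{proposition}\label{p:gain}
	(a) If $1\le P\le1/(2\eps)$, then $\big\|\E_{p\sim P}|U_p\D_Rf|\big\|_*\ll P^{-c}$.

	\noindent
	(b) For any $\delta>0$ there are an integer $H$ and $\eps_0>0$, depending only on $\delta$, such that
	$\big\|\E_{0\le j<H}|\D_{2^jR}f|\big\|_*\le\delta$ whenever $\eps\le\eps_0$.
\end{proposition}
\begin{proof}
	(a) We may assume that $P$ is large.
	Let $\eta=P^{-c_1}$ with a small absolute $c_1>0$. Note that $\eta\ge\eps>1/N$.
	Start with $\cB=\{A\}$.
	If a class modulo a power of some $p\sim P$ cuts a set $B\in\cB$ into two parts of measure $\mu$ at least $\eta$ each, replace $B$ by these parts.
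	The process stops after at most $1/\eta$ steps. At each step use
	\begin{equation}\label{f:maxmin}
	|X+Y|\le\max(|X|,|Y|)+X\wedge Y
	\end{equation}
	and Lemma \ref{l:separated}(a).
	We obtain \eqref{cond:max} for $\D_R$, and hence for every $U_p\D_R$, with error $O(\eta^{-1}P^{-c})=O(\eta)$.

	Let $B$ belong to the final family and let $p\ne p'$. We claim that $\|U_p\D_Rf_B\wedge U_{p'}\D_Rf_B\|_*\ll\eta^c$.
	This is trivial if $\mu(B)\le2\eta$.
	Otherwise there is a largest $k\ge0$ for which some class $C$ modulo $p^k$ has $\mu(B\setminus C)<\eta$.
	Every class $C'$ modulo $p^{k+1}$ has $\mu(B\setminus C')\ge\eta$, and so $\mu(B\cap C')<\eta$, because $B$ cannot be cut.
	Replacing $B$ by $B\cap C$ costs $O(\eta^{1/2})$, and Lemma \ref{l:spread}(a) proves the claim.
	The pairs with $p=p'$ form a proportion $O(P^{-1/2})$.
	So Lemma \ref{l:combine} applies with $\alpha\ll P^{-c}$.

	(b) Let $\eta$ be small in terms of $\delta$, and choose $K$ so that the bound of Lemma \ref{l:separated} is at most $\eta^2$.
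	Put $\Lambda=K^{2\eta^{-4}+2}$.
	Choose $H$ so that $2^{|j-j'|}\ge\Lambda/\eta$ for all but a proportion $\eta$ of the pairs $0\le j,j'<H$.
	Let $\eps_0=\min(\eta,1/K,2^{-H})$.

	Again start with $\cB=\{A\}$. Suppose that $B\in\cB$ and an interval $I$ with integer centre satisfy
	\[
	\mu(B\cap I)\ge\eta \,,\qquad \mu(B\setminus K^2I)\ge\eta \,,\qquad \mu(B\cap(K^2I\setminus I))\le\eta^4 \,.
	\]
	Then replace $B$ by $B\cap I$ and $B\setminus K^2I$, and discard the rest of $B$.
	There are at most $1/\eta$ steps.
	By \eqref{f:maxmin} and Lemma \ref{l:separated}(b) each costs $O(\eta^2)$.
	So \eqref{cond:max} holds for all the operators $\D_{2^jR}$ with error $O(\eta)$.

	Let $B$ belong to the final family.
	Among the intervals $I$ with integer centre, integer radius $\ell$ and $\mu(B\cap I)\ge\eta$, take one with the least $\ell$.
	Then $\ell\ge1$, since $\eta>1/N$.
	By minimality, $\mu(B\cap J)\le2\eta$ for every interval $J$ of length $\ell$.
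	For some $0\le s\le\eta^{-4}$ we have $\mu(B\cap(K^{2s+2}I\setminus K^{2s}I))\le\eta^4$.
	As $B$ cannot be cut, it follows that $\mu(B\setminus\Lambda I)<\eta$.
	Lemma \ref{l:spread}(b), applied to $B\cap\Lambda I$, gives \eqref{cond:pairs} with $\alpha\ll\eta^c$.
	By Lemma \ref{l:combine} the norm in question is $O(\eta^c)$, which is at most $\delta$.
\end{proof}

\section{The proof of the main result}
\label{sec:proof}

We first remove the harmonics which have a large prime factor.

\begin{theorem}\label{t:rough}
	Fix $\kappa>0$, and let $y,z$ be powers of two with $(\log N)^{1+\kappa}\le y\le z\le2N$.
	Then, uniformly in $A$, $y$ and $z$,
	\begin{equation}\label{f:rough}
	\Big\|\sum_{y<P^+(h)\le z}\frac{f(hx)e(ht)}{h}\Big\|_*=o(\log\log N) \,.
	\end{equation}
\end{theorem}
\begin{proof}
	In this proof $O(\cdot)$ refers to the norm $\|\cdot\|_*$ or to the corresponding operator norm. For $j\ge0$ put
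	\[
	S_j=\sum_{p\sim2^j}\frac{U_p}p \,,\qquad
	Z_j=\prod_{p\sim2^j}\Big(1-\frac{U_p}p\Big)^{-1} \,,\qquad
	Z_{[a,b)}=\prod_{a\le j<b}Z_j \,.
	\]
	Then $S_j=O(1/(j+1))$, and $Z_{[a,b)}=O((b+1)/(a+1))$ by Mertens' theorem.
	Since $Z_j=\exp(S_j+O(2^{-j}))$, we have
	\begin{equation}\label{f:Z}
	Z_j-1=Y_jS_j+O(2^{-j}) \,,\qquad Y_j=\sum_{k\ge0}\frac{S_j^k}{(k+1)!}=1+O\Big(\frac1{j+1}\Big) \,.
	\end{equation}
	Let $F(x,t)=f(x)e(t)$, $y=2^{j_0}$ and $z=2^{j_1}$.
	Note that $S_jF=\sigma_j\D_{2^j}f$ with $0<\sigma_j\ll1/j$.
	The function in \eqref{f:rough} equals
	\begin{equation}\label{f:telescope}
	\sum_{j_0\le j<j_1}Z_{[0,j)}(Z_j-1)F=\sum_{j_0\le j<j_1}\sigma_jY_jZ_{[0,j)}\D_{2^j}f+O(1) \,.
	\end{equation}

	For these $j$ we have $\log N\le2^{j/(1+\kappa)}$.
	So there is $b=b(\kappa)\in(0,1/4)$ such that, for large $N$, the scale $2^j$ is admissible with $\eps=2^{-bj}$.
	Put $i_j=\lfloor bj\rfloor$ and fix a large integer $i_0$. For large $N$ we have $i_j>i_0$.
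	By \eqref{f:Z} and Proposition \ref{p:gain}(a),
	\[
	\big(Z_{[0,i_j)}-Z_{[0,i_0)}\big)\D_{2^j}f=\sum_{i_0\le i<i_j}Z_{[0,i)}(Z_i-1)\D_{2^j}f=O(2^{-ci_0}) \,.
	\]
	The operators $G_j=Y_jZ_{[i_j,j)}$ satisfy $G_j=O_\kappa(1)$ and $G_{j+1}-G_j=O_\kappa(1/j)$.
	As $\sum_{j<j_1}\sigma_j\ll\log\log N$, the function \eqref{f:telescope} is
	\[
	Z_{[0,i_0)}\sum_{j_0\le j<j_1}\sigma_jG_j\D_{2^j}f+O_\kappa(2^{-ci_0}\log\log N+1) \,.
	\]

	Fix $\delta>0$ and take $H$ from Proposition \ref{p:gain}(b).
	For large $N$ we have $j_0\ge H$ and $2^{-bj_0}\le\eps_0$.
	Cut the range of $j$ into blocks of $H$ consecutive integers. An incomplete block contributes $O_\kappa(1)$ to the sum.
	In the block starting at $J$ replace $G_j$ by $G_J$, with total error $O_\kappa(H^2/J^2)$.
	By Proposition \ref{p:gain}(b) the sum over this block is then $O_\kappa(\delta H/J)$.
	Altogether the norm in \eqref{f:rough} is
	\[
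	O_\kappa\big((i_0\delta+2^{-ci_0})\log\log N\big)+O_{\kappa,i_0,\delta}(1) \,.
	\]
	We finish by taking $i_0$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
	Let $z\in[N,2N)$ be a power of two, and let $y'$ be the least power of two above $(\log N)^{1+\kappa}$.
	By the triangle inequality, $\|\Theta_{y'}-\Theta_y\|_*\le\sqrt N|\zeta_{y'}-\zeta_y|\ll(\kappa+o(1))\sqrt N\log\log N$.
	Since $\kappa>0$ is arbitrary, Theorem \ref{t:rough} gives
	\begin{equation}\label{f:zy}
	\|\Theta_z-\Theta_y\|_*=o(\sqrt N\log\log N) \,.
	\end{equation}
	By the Parseval identity, $\iint|\Theta-\Theta_z|^2\,dx\,dt\le N\sum_{h>z}h^{-2}\le1$.
	So some coset $\mathcal G$ of $\T_N$ satisfies
	\begin{equation}\label{f:grid}
	\int\max_{t\in\mathcal G}|\Theta(x,t)-\Theta_z(x,t)|^2\,dx\le N \,.
	\end{equation}

	It remains to compare the oscillations over $\T$ and over $\mathcal G$.
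	As a function of $t$, $\Theta$ has slope $-N$ and only upward jumps, so its two oscillations differ by at most $2$.
	For $\Theta_y$ the difference has $L^2$ norm
	\[
	\ll\sqrt N\sum_{P^+(h)\le y}\min\Big(\frac1h,\frac1N\Big)
	\le\sqrt N\sum_{P^+(h)\le y}\frac1h\Big(\frac hN\Big)^{1/\log y}
	\ll\sqrt N\,N^{-1/\log y}\log y\ll\sqrt N \,.
	\]
	Together with \eqref{f:zy} and \eqref{f:grid} this proves the theorem.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:main}]
	Take $y=\log N$. By the Cauchy--Schwarz inequality and Lemma \ref{l:BGGK},
	\[
	(\osc\Theta_y(x))^2\le\frac N{\pi^2}\sup_\alpha\Big(\sum_{P^+(h)\le y}\frac{|f(hx)|\,|1-e(h\alpha)|}h\Big)^2
	\le\frac N{\pi^2}(2\zeta_y+O(1))\sum_{P^+(h)\le y}\frac{|f(hx)|^2}h \,.
	\]
	The integral of the right--hand side is $(2+o(1))N\zeta_y^2/\pi^2$.
	Now apply Theorem \ref{t:smooth} and Mertens' theorem.
\end{proof}

\section{On the extremal sets}
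\label{sec:lower}

Equality in the last argument requires $f(hx)\approx i\sigma(x)(e(h\theta_1(x))-e(h\theta_2(x)))$ for most smooth $h$, with a real $\sigma$.
Gauss sums provide the factor $i$, and G\'al's sets let us transplant them from a finite field to a torus.

Let $y=\lfloor c_2\log N\rfloor$ with a small absolute $c_2>0$, and put
\[
	\cM=\Big\{\prod_{p\le y}p^{a_p} ~:~ 0\le a_p<y\Big\} \,,\qquad |\cM|=e^{O(y)} \,.
\]
Let $\E_h$ be the average over $P^+(h)\le y$ with weights $1/(h\zeta_y)$.
If $h$ has $\Omega(h)$ prime factors, counted with multiplicity, then $|h\cM\,\triangle\,\cM|\le2\Omega(h)|\cM|/y$.
Since $\E_h\Omega(h)=\sum_{p\le y}1/(p-1)=o(y)$, we have
\begin{equation}\label{f:Folner}
	\E_h|h\cM\,\triangle\,\cM|=o(|\cM|) \,.
\end{equation}

\begin{proposition}\label{p:example}
	There is a set $A_0\subset\Z^{d+2}$, for some $d$, with $|A_0|=(1/2-o(1))N\le N/2$ and the following property.
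	For $g(x)=|A_0|^{-1/2}\sum_{n\in A_0}e(n\cdot x)$ there are real functions $\sigma$ and $\theta$ such that $\|\sigma\|_2=1+o(1)$ and
	\[
	\E_h\|g(hx)-i\sigma(x)e(h\theta(x))\|_2=o(1) \,.
	\]
\end{proposition}
\begin{proof}
	By Linnik's theorem (see \cite{IK}) there is a prime $q\le e^{O(y)}$ with $q\equiv-1\pmod{8\prod_{p\le y}p}$.
	By quadratic reciprocity, the Legendre symbol $\chi$ modulo $q$ equals $1$ at all primes $p\le y$.
	For a positive rational $m$ composed of these primes, let $\ov m$ be its inverse modulo $q$.
	Let $B_m\subset[0,q)^2$ represent the $q$ points $\ov m(b,b^2)$ modulo $q$, and put
	$\Pi_m(u)=q^{-1/2}\sum_{n\in B_m}e(n\cdot u)$.
	Since $q\equiv3\pmod4$, Gauss' formula gives
	\begin{equation}\label{f:Gauss}
	\Pi_m(\xi/q)=i\chi(\xi_2)\,e(\ov m\,\vartheta(\xi)) \,,\qquad \vartheta(\xi)=-\xi_1^2\,\ov{4\xi_2}/q \,,
	\end{equation}
	for $\xi\in(\Z/q\Z)^2$ with $\xi_2\ne0$.
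	If $\xi_2=0$, we put $\vartheta(\xi)=0$. In this case $\Pi_m(\xi/q)=0$, unless $\xi=0$.

	Let $d=\lceil50\log|\cM|\rceil$ and
	\[
	A_0=\bigcup_{m\in\cM}m\cdot\Big(\big(B_m+q\{-L,\dots,L\}^2\big)\times\{-1,1\}^d\Big) \,.
	\]
	The union is disjoint, and $|A_0|=|\cM|\,q\,2^d(2L+1)^2=e^{O(y)}(2L+1)^2$.
	Take the largest $L$ with $|A_0|\le N/2$.
	If $c_2$ is small, then $L\ge q^3$ and $|A_0|=(1/2-o(1))N$.
	For $u\in\T^2$ and $w\in\T^d$ consider the real functions
	\[
	J(u)=\frac1{2L+1}\sum_{|k_1|,|k_2|\le L}e(qk\cdot u) \,,\qquad \rho(w)=\prod_{j\le d}\sqrt2\cos2\pi w_j \,.
	\]
	Then for $x=(u,w)$ and $P^+(h)\le y$ we have
	\begin{equation}\label{f:g}
	g(hx)=|\cM|^{-1/2}\sum_{m\in h\cM}\Pi_{m/h}(mu)J(mu)\rho(mw) \,.
	\end{equation}
	We simplify this sum in three steps, measuring the errors in $L^2$.

	First, the summands are orthonormal. So we may replace $h\cM$ by $\cM$, with error $(|h\cM\,\triangle\,\cM|/|\cM|)^{1/2}$.

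	Second, let $m(w)$ be an element of $\cM$ which maximizes $|\rho(mw)|$.
	The functions $\phi_m(s)=\sqrt2|\cos2\pi ms|$ satisfy $\|\phi_m^2-\phi_{m'}^2\|_2=1$ for $m\ne m'$.
	Hence $\|\phi_m-\phi_{m'}\|_2^2\ge1/8$, that is, $\langle\phi_m,\phi_{m'}\rangle\le15/16$. Thus
	\[
	\int_{m(w)\ne m}\rho(mw)^2\,dw\le\sum_{m'\ne m}\int|\rho(mw)\rho(m'w)|\,dw\le|\cM|(15/16)^d\le|\cM|^{-2} \,.
	\]
	So we may keep only the term $m=m(w)$, with error at most $|\cM|^{-1/2}$.

	Third, let $\xi(u)/q$ be the point of $\T_q^2$ nearest to $u$.
	With respect to the probability measure $J^2du$, the residue $\xi(u)$ is uniform,
	and $|u-\xi(u)/q|\le q^{-2}$ outside a set of measure $O(q/L)=O(q^{-2})$.
	Also $|\Pi_m|\le q^{1/2}$ and $|\nabla\Pi_m|\ll q^{3/2}$. By \eqref{f:Gauss}, uniformly in $m$,
	\[
	\big\|\big(\Pi_m(u)-i\chi(\xi_2(u))\,e(\ov m\,\vartheta(\xi(u)))\big)J(u)\big\|_2\ll q^{-1/2} \,.
	\]

	Now, with $m=m(w)$, put
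	\[
	\sigma(x)=|\cM|^{-1/2}\chi(\xi_2(mu))J(mu)\rho(mw) \,,\qquad \theta(x)=\ov m\,\vartheta(\xi(mu)) \,.
	\]
	The inverse of $m/h$ is $h\ov m$, and $\int\rho(m(w)w)^2dw\le|\cM|$. So the three steps give
	\[
	\|g(hx)-i\sigma(x)e(h\theta(x))\|_2\le(|h\cM\,\triangle\,\cM|/|\cM|)^{1/2}+o(1) \,,
	\]
	uniformly in $h$. The case $h=1$ shows that $\|\sigma\|_2=1+o(1)$, and \eqref{f:Folner} gives the rest.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:main}]
	Let $A\subset\Z^{d+3}$ consist of $A_0\times\{0\}$, $(-A_0)\times\{1\}$ and $o(N)$ further points, so that $|A|=N$.
	Its normalized exponential sum $f(x,s)$ is within $o(1)$ of $(g(x)+e(s)\ov{g(x)})/\sqrt2$ in $L^2$.
	Put $t_1=-\theta(x)$ and $t_2=\theta(x)-s$. By Proposition \ref{p:example},
	\[
	\E_h\Big\|f(hx,hs)-\frac{i\sigma(x)}{\sqrt2}\big(e(-ht_1)-e(-ht_2)\big)\Big\|_2=o(1) \,.
	\]
	Therefore
	\[
	\iint\sigma(x)\big(\Theta_y((x,s),t_1)-\Theta_y((x,s),t_2)\big)\,dx\,ds
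	=\frac{\sqrt N\zeta_y}\pi\Big(\E_h\iint\frac{\sigma(x)^2}{\sqrt2}|e(ht_1)-e(ht_2)|^2\,dx\,ds+o(1)\Big) \,.
	\]
	The integral of $|e(ht_1)-e(ht_2)|^2$ over $s$ equals $2$.
	By the Cauchy--Schwarz inequality, $\|\osc\Theta_y\|_2\ge(\sqrt2-o(1))\sqrt N\zeta_y/\pi$.
	Theorem \ref{t:smooth} and the last paragraph of Section \ref{sec:def} now give the lower bound in \eqref{f:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Komlos}]
	A finite set of reals generates a group with a basis $\omega_1,\dots,\omega_d$ which is linearly independent over $\mathbb{Q}$.
	This identifies the set with a subset of $\Z^d$.
	The line $(x\omega_1,\dots,x\omega_d)$ is dense in $\T^d$, so the first claim follows from Theorem \ref{t:main} and continuity.

	The upper bound for the median follows from Chebyshev's inequality.
	For the lower bound we may assume that $|\cM|\le N^{1/10}$.
	Place a copy of $\cM$ on each coordinate axis of $\Z^k$, where $k=\lfloor N/|\cM|\rfloor$.
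	For this set $\Theta(x,0)$ is a sum of $k$ independent, identically distributed, centred variables bounded by $|\cM|$.
	By \eqref{f:Folner} the variance of each is
	\[
	\frac1{2\pi^2}\Big\|\sum_{h\ge1}\frac1h\sum_{m\in\cM}e(hmx)\Big\|_2^2
	\ge\frac1{2\pi^2|\cM|}\Big(\sum_{h\ge1}\frac{|h\cM\cap\cM|}h\Big)^2\gg|\cM|\zeta_y^2 \,.
	\]
	Since $\Theta(x,\cdot)$ has mean zero, the discrepancy is at least $|\Theta(x,0)|$.
	By the Berry--Esseen theorem it exceeds $c\sqrt N\log\log N$ on an open set of measure greater than $2/3$.
	Adding fewer than $|\cM|$ points, we get a set of size $N$, and we project it to $\Z$ as in Section \ref{sec:def}.
\end{proof}

\end{document}
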